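\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\fan}{\mathsf{F}}
\newcommand{\vac}{\mathsf{V}}
\newcommand{\MF}{\mathsf{M}_F}
\newcommand{\MV}{\mathsf{M}_V}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\NE}{\mathsf{NE}}
\newcommand{\SE}{\mathsf{SE}}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\dom}{dom}

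\title[Chord diagrams and cyclic sieving in type $B$]{Chord diagrams and cyclic sieving for fans of Dyck paths and vacillating tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pappe, Pfannerer, Schilling and Simone embedded $r$-fans of Dyck paths and vacillating tableaux into chord diagrams in such a way that promotion becomes rotation, and asked for the images. We determine both images for every $r$, which turns their injections into bijections onto explicit families of diagrams. For fans, the image consists of the $r$-regular diagrams in which no $r+1$ chords pairwise meet, while $r$ pairwise meeting chords leave every arc with an odd number of vertices. The proof rests on a dimension count over $\mathbb{F}_2$ inside a multitriangulation. We also prove for every $r$ the conjecture, due to Hopkins and to the same four authors, that promotion on $r$-fans exhibits cyclic sieving with the $q$-multi-Catalan polynomial. This was known for $r\leqslant 2$.
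\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Rumer, Teller and Weyl~\cite{RTW}, noncrossing perfect matchings index a basis of the $\mathrm{SL}(2)$-invariants in a tensor power of the vector representation. Up to sign, the cyclic shift of the tensor factors rotates the matchings. Kuperberg's webs~\cite{Kup} extend this picture to rank two. In higher rank, invariants are counted by highest weight elements of weight zero in a tensor power of a crystal, and the cyclic shift is modelled by promotion~\cite{FK,Wes}. One would like to replace these elements by a family of diagrams on which promotion is simply rotation.

For the vector representation of type $C_r$, Pfannerer, Rubey and Westbury~\cite{PRW} showed that the perfect matchings with no $r+1$ pairwise crossing chords form such a family. They pointed out that no family was known in general for the spin and vector representations of type $B_r$. There the highest weight elements are $r$-fans of Dyck paths and vacillating tableaux. Pappe, Pfannerer, Schilling and Simone~\cite{PPSS} constructed injections from both sets into chord diagrams which take promotion to rotation. They left the description of the images as an open problem~\cite[Problem~4.16]{PPSS}. In rank two there are other models: webs and, for fans, $3$-noncrossing matchings~\cite{HKP}.

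\smallskip

In this paper we solve this problem in every rank. The two images are the following.
\begin{enumerate}
\item Vacillating tableaux correspond to the $2$-regular diagrams with no $r+1$ pairwise crossing chords, such that every segment drawn from a vertex, between its two chords, to a gap of the circle crosses $r$ pairwise crossing chords (Theorem~\ref{thm:vac}).
\item $r$-fans correspond to the $r$-regular diagrams with no $r+1$ pairwise meeting chords, such that $r$ pairwise meeting chords leave every arc with an odd number of vertices (Theorem~\ref{thm:fan}).
\end{enumerate}
Neither description involves a base point or an insertion algorithm. The necessity of the conditions follows quickly from~\cite{PPSS}. The difficulty is sufficiency, because the conditions only see the number of rows of certain partitions, whereas we need the parity of every row. We proceed in three steps.
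\begin{enumerate}
\item Extend a $2$-regular diagram to a multitriangulation $T$, on which the growth diagram is a piecewise-linear function of the edge multiplicities.
\item Compare two subspaces of $\mathbb{F}_2^T$, one defined by the growth diagram and one by the chords, and show by counting dimensions that they agree.
\item Reduce fans to vacillating tableaux by blowing up the vertices and adding short chords.
\end{enumerate}

\smallskip

We also determine the orbit structure of promotion on fans. Hopkins~\cite[Conjecture~5.2]{Hop}, in the language of staircase plane partitions, and independently Pappe et al.~\cite[Conjecture~4.23]{PPSS} conjectured a cyclic sieving phenomenon with a product formula. The case $r=1$ is known from~\cite{AST}. Hopkins, Kim and Pfannerer~\cite{HKP} recently proved the case $r=2$. They also showed that the general case would follow from the existence of an electrical canonical basis, conjectured in~\cite{GLX}. In Theorem~\ref{thm:csp} we prove the cyclic sieving conjecture for all $r$, without such a basis. We use a theorem of Fontaine and Kamnitzer~\cite{FK} to write the number of fixed points as an integral over the spin group, and then evaluate the integral.

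\smallskip

Section~\ref{sec:tableaux} recalls the tableaux and promotion. Section~\ref{sec:chord} collects what we need about chord diagrams and growth diagrams. The results are stated and proved in Section~\ref{sec:main}.

\section{Tableaux and promotion}
\label{sec:tableaux}

\subsection{Fans of Dyck paths and vacillating tableaux}
Fix $r\geqslant 1$ and write $[n]=\{1,\dots,n\}$. A partition with at most $r$ parts is regarded as a vector in $\mathbb{Z}^r$. We write $\mathbf{e}_k$ for the $k$-th unit vector, $\mathbf{1}=\mathbf{e}_1+\dots+\mathbf{e}_r$, and $\lambda\cap\mu$ for the entrywise minimum.

\begin{definition}
Consider a sequence $(\emptyset=\lambda^0,\lambda^1,\dots,\lambda^n=\emptyset)$ of partitions with at most $r$ parts.
\begin{enumerate}
\item It is an \defn{$r$-fan of Dyck paths} of length $n$ if $\lambda^v-\lambda^{v-1}\in\{\pm1\}^r$ for all $v\in[n]$. In this case $n$ is even.
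\item It is a \defn{vacillating tableau} of length $n$ if, for all $v\in[n]$, the partitions $\lambda^{v-1}$ and $\lambda^v$ either differ by one cell, or are equal and have $r$ nonzero parts.
\end{enumerate}
\end{definition}

Thus all our vacillating tableaux are $(2r+1)$-orthogonal and of weight zero.

\subsection{Promotion and invariant tensors}
Fans and vacillating tableaux encode the highest weight elements of weight zero in the $n$-th tensor power of the spin crystal and of the vector crystal of type $B_r$, respectively. \defn{Promotion} $\pr$ is the permutation of these elements obtained by moving one tensor factor past the others with the crystal commutor; see~\cite[Section~2]{PPSS}. For a fan $(\lambda^0,\dots,\lambda^n)$, the result is given by $\hat\lambda^0=\hat\lambda^n=\emptyset$ and
\[
\hat\lambda^v=\dom(\hat\lambda^{v-1}+\lambda^{v+1}-\lambda^v)\qquad(0<v<n),
\]
where $\dom$ sorts the absolute values of the entries into decreasing order. We use promotion only through Theorems~\ref{thm:FK} and~\ref{thm:PPSS}.

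Let $G$ be the compact group $\mathrm{Spin}(2r+1)$ and $S$ its spin representation, which is minuscule. Let $c$ be the cyclic shift of the factors of $S^{\otimes n}$.

\begin{theorem}[{\cite[Theorem~1.1 and Section~2.3]{FK}}]
\label{thm:FK}
The space $(S^{\otimes n})^G$ has a basis $\{b_\fan\}$, indexed by the $r$-fans of length $n$, such that $c\,b_\fan=\varepsilon\, b_{\pr(\fan)}$ for a sign $\varepsilon$ independent of $\fan$.
\end{theorem}

\section{Chord diagrams}
\label{sec:chord}

\subsection{Crossings}
A \defn{chord diagram} on $[n]$ is a loopless multigraph $M$ whose vertices $1,\dots,n$ lie in this order on a circle. Its edges are called chords, and $m_{vw}$ is the number of chords joining $v$ and $w$. Parallel chords count as different chords. Rotation by one step is denoted by $\rot$. An \defn{arc} is a set of cyclically consecutive vertices.

\begin{definition}
Two chords \defn{cross} if they have four distinct endpoints which alternate around the circle. They \defn{meet} if they cross or share an endpoint. A \defn{$k$-crossing} is a set of $k$ pairwise crossing chords, and a \defn{weak $k$-crossing} is a set of $k$ pairwise meeting chords. A set of chords goes \defn{from $A$ to $B$} if each of its chords has one endpoint in $A$ and the other in $B$.
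\end{definition}

An \defn{$r$-triangulation} is a simple graph on $[n]$ which is maximal under inclusion among those with no $(r+1)$-crossing.

\begin{theorem}[\cite{Nak,DKM}]
\label{thm:pure}
For $n\geqslant 2r+1$, every $r$-triangulation on $[n]$ has $r(2n-2r-1)$ edges.
\end{theorem}

\subsection{Growth diagrams}
We describe the boundary labels of growth diagrams by their Greene invariants. A \defn{weak nesting} is a set of chords $a_1b_1,\dots,a_kb_k$ with
\[
a_1\leqslant\dots\leqslant a_k<b_k\leqslant\dots\leqslant b_1 .
\]
It is a \defn{strict nesting} if all inequalities are strict. For a diagram $M$, let $E^v$ be the set of its chords $ab$ with $a\leqslant v<b$, and $E^v_\circ$ the set of those with $a<v<b$. For $E$ one of these sets, define $\sh(E)$ by
\begin{equation}
\label{eq:greene}
\sh(E)_1+\dots+\sh(E)_k=\max\{|U| : U\subseteq E \text{ is a union of $k$ weak nestings}\}.
\end{equation}
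Define $\sh^*(E)$ in the same way with strict nestings. The \defn{RSK sequence} of $M$ is $(\mu^0,\nu^1,\mu^1,\dots,\nu^n,\mu^n)$, where $\mu^v=\sh(E^v)$ and $\nu^v=\sh(E^v_\circ)$. The \defn{Burge sequence} is defined likewise with $\sh^*$.

\begin{theorem}[{\cite{Gre}, \cite[Sections~4.1 and~4.4]{Kra}}]
\label{thm:growth}
\leavevmode
\begin{enumerate}[(i)]
\item Both $\sh(E)$ and $\sh^*(E)$ are partitions of $|E|$. The number of parts of $\sh(E)$ is the largest size of a crossing in $E$. The number of parts of $\sh^*(E)$ is the largest size of a weak crossing in $E$.
\item Taking RSK sequences is a bijection from chord diagrams on $[n]$ to sequences of partitions in which $\mu^0=\mu^n=\emptyset$ and all $\mu^{v-1}/\nu^v$ and $\mu^v/\nu^v$ are horizontal strips. The same holds for Burge sequences and vertical strips.
\end{enumerate}
\end{theorem}

In both cases $v$ has $|\mu^{v-1}/\nu^v|$ chords to smaller vertices and $|\mu^v/\nu^v|$ chords to larger ones. Every crossing is contained in some $E^v$. Hence $M$ has no $(r+1)$-crossing if and only if all partitions in its RSK sequence have at most $r$ parts.

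\subsection{Blow ups}
\label{sec:blowup}
Replace each vertex $v$ of $M$ by a \defn{block} $X_v$ of $\deg v$ consecutive points, and give each chord at $v$ its own point. There is exactly one resulting perfect matching $M^{\NE}$ in which two chords from the same block never cross, and exactly one, $M^{\SE}$, in which they always cross. Going around the circle from $X_v$, the partners of the points of $X_v$ appear in reverse order in $M^{\NE}$, and in the same order in $M^{\SE}$.

Weak crossings of $M$ correspond to crossings of $M^{\SE}$. At the gaps between blocks, the shapes of $M^{\NE}$ form the partitions $\mu^v$ of the RSK sequence of $M$, and those of $M^{\SE}$ form the partitions $\mu^v$ of its Burge sequence. Inside the block $X_v$, the shapes of $M^{\NE}$ pass from $\mu^{v-1}$ to $\nu^v$ by removing cells from right to left, and then to $\mu^v$ by adding cells from left to right. This is the row bumping lemma; see~\cite[Section~4.1]{Kra}.

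\subsection{The maps to chord diagrams}
For an $r$-fan $\fan=(\mu^0,\dots,\mu^n)$, let $\MF(\fan)$ be the diagram whose Burge sequence consists of the $\mu^v$ and of $\nu^v=\mu^{v-1}\cap\mu^v$. For a vacillating tableau $\vac=(\lambda^0,\dots,\lambda^n)$, let $\MV(\vac)$ be the diagram with RSK sequence
\begin{equation}
\label{eq:MV}
\mu^v=2\lambda^v,\qquad
\nu^v=\begin{cases}2(\lambda^{v-1}\cap\lambda^v)&\text{if }\lambda^{v-1}\neq\lambda^v,\\
2\lambda^v-\mathbf{e}_r&\text{if }\lambda^{v-1}=\lambda^v.\end{cases}
\end{equation}
Both maps are injective. The diagram $\MF(\fan)$ is $r$-regular and $\MV(\vac)$ is $2$-regular. These are the growth diagram maps of~\cite{PPSS}. By~\cite[Theorems~4.5 and~4.11]{PPSS} they coincide with the maps defined there by promotion matrices, so that $\MV=\mathsf{M}_{V\to O}=\mathsf{M}_{V\to F}$.

\begin{theorem}[{\cite[Propositions~3.13 and~4.10, Remark~4.17]{PPSS}}]
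\label{thm:PPSS}
\leavevmode
\begin{enumerate}[(i)]
\item We have $\MF\circ\pr=\rot\circ\,\MF$ and $\MV\circ\pr=\rot\circ\,\MV$.
\item For every $r$-fan $\fan$, the blow up $\MF(\fan)^{\SE}$ is the matching of an $r$-symplectic oscillating tableau, and so has no $(r+1)$-crossing.
\end{enumerate}
\end{theorem}

\section{Main results}
\label{sec:main}

We treat vacillating tableaux first, since the result for fans is deduced from this case. Section~\ref{sec:csp} does not depend on the two preceding subsections.

\subsection{Results for vacillating tableaux}

\begin{definition}
A chord diagram on $[n]$ is \defn{saturated} if it satisfies the following conditions.
\begin{enumerate}[(V1)]
\item Every vertex has degree $2$.
\item There is no $(r+1)$-crossing.
\item Whenever $[n]\setminus\{v\}$ is split into two arcs $A$ and $B$ such that $v$ has one chord to each, there is an $r$-crossing from $A$ to $B$.
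\end{enumerate}
\end{definition}

\begin{theorem}
\label{thm:vac}
The map $\MV$ is a bijection from vacillating tableaux of length $n$ to saturated chord diagrams on $[n]$. It takes promotion to rotation.
\end{theorem}

\begin{example}
For $r=1$, the saturated diagrams are the noncrossing unions of convex polygons and doubled chords. For $r=2$ and $n=6$ there are $15$ of them: the $14$ doubled perfect matchings with no $3$-crossing, and the union of the triangles $135$ and $246$.
\end{example}

Although the theorem concerns $2$-regular diagrams, its proof needs diagrams with arbitrary degrees. Call a chord diagram \defn{even} if it has no $(r+1)$-crossing and its RSK sequence satisfies
\[
\mu^v_k\equiv 0 \quad(1\leqslant k\leqslant r),\qquad \nu^v_k\equiv 0\quad(1\leqslant k<r)\pmod 2
\]
for all $v$. There is no condition on $\nu^v_r$.

\begin{lemma}
\label{lem:image}
The image of $\MV$ is the set of even $2$-regular diagrams, and every such diagram is saturated.
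\end{lemma}

\begin{proof}
Diagrams in the image are even by~\eqref{eq:MV}. Conversely, let $M$ be even and $2$-regular. The strips $\mu^{v-1}/\nu^v$ and $\mu^v/\nu^v$ have two cells in total. If one of them is empty, then $\mu^v-\mu^{v-1}=\pm2\mathbf{e}_k$ for some $k$, and $\nu^v=\mu^{v-1}\cap\mu^v$. Otherwise each has one cell, which must lie in row $r$ by parity. Then $\mu^{v-1}=\mu^v=\nu^v+\mathbf{e}_r$. Thus $\lambda^v=\mu^v/2$ defines a vacillating tableau for which~\eqref{eq:MV} holds.

It remains to check (V3) for $M=\MV(\vac)$. The image is closed under rotation by Theorem~\ref{thm:PPSS}(i), so we may assume that the two arcs are $\{1,\dots,v-1\}$ and $\{v+1,\dots,n\}$. Both strips at $v$ then have one cell, so $\nu^v=2\lambda^v-\mathbf{e}_r$ has $r$ nonzero parts. By Theorem~\ref{thm:growth}(i), the set $E^v_\circ$ contains an $r$-crossing.
\end{proof}

We now extract linear conditions modulo $2$. For $v<w$, define linear forms in the multiplicities by
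\[
p_{vw}(M)=\sum_{v<u<w}(m_{vu}+m_{uw}),\qquad \ell_w(M)=\sum_{u<w}m_{uw}.
\]

\begin{lemma}
\label{lem:satparity}
Let $M$ be saturated.
\begin{enumerate}[(i)]
\item If adding a chord $vw$ to $M$ creates no $(r+1)$-crossing, then $p_{vw}(M)$ is even.
\item The number $\ell_w(M)$ is even unless $r<w\leqslant n-r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $A=\{v+1,\dots,w-1\}$ and let $B$ be the complement of $A\cup\{v,w\}$. Each of $v$ and $w$ has $0$, $1$ or $2$ chords to $A$. By symmetry, it suffices to show that if $v$ has exactly one, then so does $w$.

By (V3) there is an $r$-crossing from $A$ to $B\cup\{w\}$. One of its chords ends at $w$, since otherwise it would form an $(r+1)$-crossing with $vw$. So $w$ has a chord to $A$. The second chord at $v$ ends either at $w$ or in $B$. In the latter case, the same argument with $A$ and $B$ exchanged shows that $w$ has a chord to $B$. In both cases $w$ has only one chord to $A$.

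(ii) If $\ell_w(M)=1$, then (V3) gives an $r$-crossing from $\{1,\dots,w-1\}$ to $\{w+1,\dots,n\}$. Both sets therefore have at least $r$ elements.
\end{proof}

\begin{lemma}
\label{lem:evenparity}
Let $M$ be an even diagram, with arbitrary degrees.
\begin{enumerate}[(i)]
\item If $vw$ is a chord of $M$, then $p_{vw}(M)$ is even.
\item The number $\ell_w(M)$ is even unless $r<w\leqslant n-r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The degree $|\mu^{v-1}|+|\mu^v|-2|\nu^v|$ of each vertex $v$ is even. Let $N$ be obtained from $M^{\NE}$ by merging the points $2j-1$ and $2j$ for all $j$. Merged points lie in the same block, so $N$ is loopless and $2$-regular, and $N^{\NE}=M^{\NE}$.

We claim that $N$ is even. By Section~\ref{sec:blowup}, within a block $X_v$ the shapes of $M^{\NE}$ lose cells from rows $1,2,\dots,r$ in this order, and then gain cells in rows $r,r-1,\dots,1$. Each row other than row $r$ loses an even number of cells and gains an even number. The numbers lost and gained in row $r$ have the same parity. Hence the two steps at a vertex of $N$ remove two cells from one row, or add two cells to one row, or remove a cell from row $r$ and put it back. This proves the claim. By Lemma~\ref{lem:image}, $N$ is saturated.

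Now let $H$ be any diagram with even degrees, and let $vw$ be one of its chords. The innermost copy of $vw$ in $H^{\NE}$ encloses $p_{vw}(H)+\sum_{v<u<w}\deg u$ points, and each further copy encloses two more. So every copy encloses a number of points congruent to $p_{vw}(H)$ modulo $2$. Taking $H=N$ and using Lemma~\ref{lem:satparity}(i), we see that every chord of $M^{\NE}$ encloses an even number of points. Taking $H=M$ gives the assertion.

(ii) We have $\ell_w(M)=|\mu^{w-1}|-|\nu^w|\equiv\nu^w_r \pmod 2$. If $\nu^w_r>0$, then $E^w_\circ$ contains an $r$-crossing, so $r<w\leqslant n-r$.
\end{proof}

The next proposition is the main step.

\begin{proposition}
\label{prop:key}
Every saturated diagram is even.
\end{proposition}

\begin{proof}
Let $M$ be a saturated diagram on $[n]$. A largest set $U$ in~\eqref{eq:greene} contains all copies of each chord that it uses. If $n\leqslant 2r$, then (V3) forces the two chords at each vertex to be parallel, so all these maxima are even and $M$ is even. Assume from now on that $n\geqslant 2r+1$.

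Choose an $r$-triangulation $T$ containing the underlying simple graph of $M$. We identify $x\in\mathbb{Z}_{\geqslant0}^T$ with the diagram having $x_e$ copies of each $e\in T$. No such diagram has an $(r+1)$-crossing.

\smallskip
\noindent\textbf{Step 1: A subspace defined by the growth diagram.}
By~\eqref{eq:greene}, each of the numbers $\mu^v_1+\dots+\mu^v_k$ and $\nu^v_1+\dots+\nu^v_k$ is a maximum of finitely many linear forms $\sum_{e\in U}x_e$ with $U\subseteq T$. Select one form for each of these maxima, where $k\leqslant r$. The points of $\mathbb{R}_{\geqslant0}^T$ at which all selected forms are maximal make up a closed convex cone. Finitely many such cones cover the orthant. Those with nonempty interior already cover it, because their union is closed and dense. Fix one of them, $C$, that contains $M$.

On the integer points of $C$, every $\mu^v_k$ and $\nu^v_k$ is given by a linear form with integer coefficients. Moreover, by Theorem~\ref{thm:growth}(i), we have $\mu^v_k=0$ unless $k\leqslant v\leqslant n-k$, and $\nu^v_k=0$ unless $k<v\leqslant n-k$. Hence an integer point of $C$ is even if and only if its reduction modulo $2$ lies in a subspace $K\subseteq\mathbb{F}_2^T$ defined by
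\[
\sum_{k=1}^{r}(n-2k+1)+\sum_{k=1}^{r-1}(n-2k)=r(2n-2r-1)-(n-2r)
\]
linear equations. Theorem~\ref{thm:pure} gives $\dim K\geqslant n-2r$.

\smallskip
\noindent\textbf{Step 2: A subspace defined by the chords.}
Let $L\subseteq\mathbb{F}_2^T$ be defined by the equations
\[
p_{vw}(x)=0\quad(vw\in T),\qquad \ell_w(x)=0\quad(w\leqslant r\text{ or }w>n-r).
\]
We claim that $\dim L\leqslant n-2r$. It suffices to show that $x=0$ whenever $x\in L$ and $\ell_w(x)=0$ for all $w$. If $x\neq0$, take the lexicographically first pair $v<w$ with $x_{vw}=1$. Then $x_{vu}=0$ for $v<u<w$, and $x_{uw}=0$ for $u<v$. Therefore $p_{vw}(x)=\ell_w(x)-x_{vw}=1$, which is impossible since $vw\in T$.

\smallskip
\noindent\textbf{Step 3: The subspaces agree.}
The cone $C$ contains arbitrarily large balls. So every element of $K$ is the reduction of an integer point of $C$ with all coordinates positive. That point is an even diagram in which every edge of $T$ occurs as a chord. Its reduction lies in $L$ by Lemma~\ref{lem:evenparity}. Thus $K\subseteq L$, and the two dimension bounds give $K=L$.

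By Lemma~\ref{lem:satparity}, the reduction of $M$ lies in $L$, and hence in $K$. Since $M\in C$, Step~1 shows that $M$ is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vac}]
By Lemma~\ref{lem:image} and Proposition~\ref{prop:key}, the image of $\MV$ is the set of saturated diagrams. The map is injective, and it takes promotion to rotation by Theorem~\ref{thm:PPSS}(i).
\end{proof}

\begin{remark}
Pilaud and Santos~\cite{PS} decomposed every $r$-triangulation into $n-2r$ star polygons. Their theorem, and its interpretation by pseudolines in~\cite{PP}, suggested the equations defining $L$ and the bound in Step~2.
\end{remark}

\subsection{Results for $r$-fans of Dyck paths}

\begin{theorem}
\label{thm:fan}
Let $n$ be even. The map $\MF$ is a bijection from $r$-fans of Dyck paths of length $n$ to the chord diagrams on $[n]$ satisfying the following conditions.
\begin{enumerate}[\upshape(F1)]
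\item Every vertex has degree $r$.
\item There is no weak $(r+1)$-crossing.
\item For every arc $A$ with $|A|$ odd, there is a weak $r$-crossing from $A$ to its complement.
\end{enumerate}
It takes promotion to rotation.
\end{theorem}

\begin{example}
For $r=2$ and $n=6$ there are $14$ such diagrams. They are the five doubled noncrossing matchings, the six rotations of $\{12,23,34,14,56,56\}$, and the three rotations of $\{12,23,36,56,45,14\}$. The convex hexagon satisfies (F1) and (F2), but (F3) fails for $A=\{1,2,3\}$. For $r=2$ and $n=4$, the diagram $\{13,13,24,24\}$ satisfies (F1) and (F3), but not (F2).
\end{example}

To prove the theorem we associate a $2$-regular diagram to $M$.

\begin{construction}
Let $M$ satisfy (F1)--(F3). Write the blocks of $M^{\SE}$ as $X_a=\{(a,1),\dots,(a,r)\}$, ordered lexicographically, and let $\sigma(x)$ be the partner of the point $x$. Let $\widehat M$ be the diagram on these $rn$ points consisting of
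\begin{itemize}
\item the chords of $M^{\SE}$, which we call \defn{old}, and
\item the \defn{new} chords joining $(a,t)$ to $(a+1,t)$, for all odd $a$ and all $t\in[r]$.
\end{itemize}
\end{construction}

Recall the following property of $M^{\SE}$:
\begin{equation}
\label{eq:order}
\text{going around from $X_a$, one meets $\sigma(a,1),\dots,\sigma(a,r)$ in this order.}
\end{equation}
None of these partners lies in $X_a$. In particular, if $\sigma(a,l)=(a+1,h)$, then $l\leqslant h$.

\begin{example}
Let $r=2$ and let $M=\{12,23,34,14\}$, the diagram of the fan $(00,11,20,11,00)$. Number the points from $1$ to $8$. The old chords are $14,27,36,58$ and the new chords are $13,24,57,68$. The diagram $\widehat M$ belongs to the vacillating tableau $(00,10,11,11,10,11,11,10,00)$.
\end{example}

\begin{lemma}
\label{lem:hatsat}
The diagram $\widehat M$ is saturated.
\end{lemma}

\begin{proof}
Condition (V1) is clear. A new chord has only $r-1$ points on one side, so it lies in no $(r+1)$-crossing. The old chords contain no $(r+1)$-crossing by (F2). This proves (V2).

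For (V3), observe that the hypotheses and the construction are compatible with rotation by two blocks and with the reflection $(a,t)\mapsto(n+1-a,r+1-t)$. So we may assume that $v=(1,t)$. Its neighbours are $(2,t)\leqslant\sigma(v)$. The arcs to be considered are
\[
A=\{x: v<x\leqslant z\},\qquad B=\{x: x>z\text{ or }x<v\},
\]
where $z=(b,s)$ satisfies $(2,t)\leqslant z<\sigma(v)$. Since $z<\sigma(v)$, property~\eqref{eq:order} gives:
\begin{equation}
\label{eq:landing}
\text{if $x\in A\setminus X_1$ and $\sigma(x)\in X_1$, then $\sigma(x)\in B$.}
\end{equation}

\smallskip
\noindent\textbf{Case I: $b$ is odd.}
Let $D=X_2\cup\dots\cup X_{b-1}\subseteq A$. By (F3), there is an $r$-crossing of old chords from $D$ to its complement. If none of its chords ends at one of $(b,1),\dots,(b,s)$, then it goes from $A$ to $B$ by~\eqref{eq:landing}.

Otherwise $\sigma(b,l)\in D$ for some $l\leqslant s$. By~\eqref{eq:order}, we have $\sigma(b,l)\in D$ for all $l>s$. Take the old chords at $(b,s+1),\dots,(b,r)$ and the new chords at $(b,1),\dots,(b,s)$. Their endpoints in $A$ are
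\[
\sigma(b,s+1),\dots,\sigma(b,r),\ (b,1),\dots,(b,s),
\]
and their respective endpoints in $B$ are
\[
(b,s+1),\dots,(b,r),\ (b+1,1),\dots,(b+1,s).
\]
Both lists are increasing, so these chords form an $r$-crossing from $A$ to $B$.

\smallskip
\noindent\textbf{Case II: $b$ is even.}
Let $D=X_2\cup\dots\cup X_b$. Again (F3) gives an $r$-crossing of old chords from $D$ to its complement. If none of its chords starts at one of $(b,s+1),\dots,(b,r)$, then it goes from $A$ to $B$ by~\eqref{eq:landing}.

Otherwise $\sigma(b,l)\notin D$ for some $l>s$. By~\eqref{eq:order}, the points $\sigma(b,1),\dots,\sigma(b,s)$ lie outside $D$, and hence in $B$ by~\eqref{eq:landing}. Take the new chords at $(b,s+1),\dots,(b,r)$ and the old chords at $(b,1),\dots,(b,s)$. Their endpoints in $A$ are
\[
(b-1,s+1),\dots,(b-1,r),\ (b,1),\dots,(b,s),
\]
where for $b=2$ we use $s\geqslant t$. Their respective endpoints in $B$ are
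\[
(b,s+1),\dots,(b,r),\ \sigma(b,1),\dots,\sigma(b,s).
\]
Both lists are in order around the circle starting from $v$. So these chords form an $r$-crossing from $A$ to $B$.
\end{proof}

\begin{lemma}
\label{lem:hatshape}
Let $\mu^a$ be the $a$-th partition $\sh^*(E^a)$ in the Burge sequence of $M$. Let $\hat\mu^a$ be the RSK shape of $\widehat M$ at the gap following $X_a$. Then $\hat\mu^a=\mu^a$ for even $a$, and $\hat\mu^a=\mu^a+\mathbf{1}$ for odd $a$.
\end{lemma}

\begin{proof}
Both partitions have at most $r$ parts, by (F2) and Lemma~\ref{lem:hatsat}. The old chords passing over the gap have shape $\mu^a$. For even $a$ there are no other chords over the gap.

For odd $a$, there are also the $r$ new chords $\alpha_t$ joining $(a,t)$ to $(a+1,t)$. We must show that they increase the maximum in~\eqref{eq:greene} by exactly $k$, for each $k\leqslant r$. They cross each other, so a weak nesting contains at most one of them, and the increase is at most $k$.

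Conversely, take $k$ disjoint nestings of old chords attaining the maximum. To each we assign an interval $[l,h]\subseteq[r]$, using its innermost chord $e$. If $e$ starts in $X_a$, its left endpoint is $(a,l)$; otherwise $l=1$. If $e$ ends in $X_{a+1}$, its right endpoint is $(a+1,h)$; otherwise $h=r$. An empty nesting is assigned $[r]$. These intervals are nonempty by~\eqref{eq:order}, and $\alpha_t$ can be added to a nesting whenever $t$ lies in its interval.

We claim that any interval $J\subseteq[r]$ contains at most $|J|$ of the $k$ assigned intervals. For $J=[r]$ this holds since $k\leqslant r$. If $1\notin J$, the corresponding chords start at distinct points $(a,l)$ with $l\in J$. If $r\notin J$, they end at distinct points $(a+1,h)$ with $h\in J$. This proves the claim. Hall's theorem now provides distinct new chords extending all $k$ nestings.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fan}]
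Let $M=\MF(\fan)$. It satisfies (F1) by construction, and (F2) by Theorem~\ref{thm:PPSS}(ii). For (F3), we may assume by Theorem~\ref{thm:PPSS}(i) that $A=[a]$ with $a$ odd. All $r$ entries of $\mu^a$ are odd, hence nonzero. So $E^a$ contains a weak $r$-crossing by Theorem~\ref{thm:growth}(i).

Conversely, let $M$ satisfy (F1)--(F3). The partitions in its Burge sequence have at most $r$ parts, by (F2). By Lemma~\ref{lem:hatsat} and Proposition~\ref{prop:key}, the diagram $\widehat M$ is even. By Lemma~\ref{lem:hatshape}, all $r$ entries of $\mu^a$ therefore have the parity of $a$. Since $\mu^{a-1}/\nu^a$ and $\mu^a/\nu^a$ are vertical strips, each of the $r$ rows contains a cell of exactly one of them. Hence $\mu^a-\mu^{a-1}\in\{\pm1\}^r$ and $\nu^a=\mu^{a-1}\cap\mu^a$. Thus $\fan=(\mu^0,\dots,\mu^n)$ is an $r$-fan, and $M=\MF(\fan)$ by Theorem~\ref{thm:growth}(ii). Finally, $\MF$ is injective and takes promotion to rotation by Theorem~\ref{thm:PPSS}(i).
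\end{proof}

Together, Theorems~\ref{thm:FK} and~\ref{thm:fan} index a basis of $(S^{\otimes n})^G$ by explicit diagrams, compatibly with rotation up to a global sign. They give no formula for a basis vector in terms of its diagram, and we do not solve the following problem. See~\cite{BER} for related work on webs.

\begin{problem}
Give a diagrammatic rule that assigns invariant tensors to the diagrams of Theorems~\ref{thm:vac} and~\ref{thm:fan}, commutes with rotation up to sign, and produces bases.
\end{problem}

\subsection{Cyclic sieving}
\label{sec:csp}

Let the cyclic group $C_N$ with generator $\tau$ act on a finite set $X$, and let $f$ be a polynomial. Following~\cite{RSW}, the triple $(X,C_N,f)$ exhibits the \defn{cyclic sieving phenomenon} if $\tau^d$ has $f(\omega^d)$ fixed points for all $d$, where $\omega$ is a primitive $N$-th root of unity.

In this subsection fans have length $2n$. Let $D_n^{(r)}$ be the set of $r$-fans of length $2n$, and let
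\begin{equation}
\label{eq:g}
g_{n,r}(q)=\prod_{1\leqslant i\leqslant j\leqslant n-1}\frac{1-q^{i+j+2r}}{1-q^{i+j}}
=\prod_{1\leqslant i<j\leqslant n}\frac{1-q^{i+j-1+2r}}{1-q^{i+j-1}} .
\end{equation}
This is a polynomial with nonnegative integer coefficients~\cite{Pro}.

\begin{theorem}
\label{thm:csp}
For all $n,r\geqslant1$, the triple $(D_n^{(r)},C_{2n},g_{n,r}(q))$ exhibits the cyclic sieving phenomenon, where $C_{2n}$ acts by promotion.
\end{theorem}

Promotion on $D_n^{(r)}$ has the same orbit structure as piecewise-linear rowmotion on plane partitions of height $r$ and staircase shape $(n-1,\dots,1)$; see~\cite[Section~2]{HKP}. With Theorem~\ref{thm:fan}, we obtain the following.

\begin{corollary}
The polynomial $g_{n,r}(q)$ also gives cyclic sieving for $C_{2n}$ acting by rowmotion on these plane partitions, and for $C_{2n}$ acting by rotation on the diagrams on $[2n]$ satisfying {\upshape(F1)--(F3)}.
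\end{corollary}

The proof of Theorem~\ref{thm:csp} uses two lemmas. The first evaluates $g_{n,r}$ at roots of unity.

\begin{lemma}
\label{lem:roots}
Let $k$ divide $2n$ and let $\zeta$ be a primitive $k$-th root of unity. If $k$ divides neither $n$ nor $2r$, then $g_{n,r}(\zeta)=0$. Otherwise
\[
g_{n,r}(\zeta)=\prod_{k\,\mid\, i+j+2r}(i+j+2r)\Big/\prod_{k\,\mid\, i+j}(i+j),
\]
where both products range over $1\leqslant i\leqslant j\leqslant n-1$. In particular, $g_{n,r}(\zeta)$ is nonnegative and depends only on $k$, not on $\zeta$.
\end{lemma}

\begin{proof}
For $s\in\mathbb{Z}/k\mathbb{Z}$, let $a(s)$ count the pairs $1\leqslant i<j\leqslant n$ with $i+j-1\equiv s$. The residue $s$ occurs $a(s)$ times among the exponents in the denominator of~\eqref{eq:g}, and $a(s-2r)$ times in the numerator. We have $2a(s)=b(s)-e(s)$, where $b(s)$ counts all $(i,j)\in[n]^2$ with $i+j-1\equiv s$, and $e(s)$ counts those with $i=j$.

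If $k$ is odd, then $k\mid n$ and $e$ is constant. If $k$ is even, then $k/2$ divides $n$ and $e(s)$ depends only on the parity of $s$. In both cases $e(s-2r)=e(s)$.

Suppose that $k\mid n$ or $k\mid 2r$. In the first case $b$ is constant, so in both cases $a(s-2r)=a(s)$ for all $s$. We can then pair the factors of the numerator with those of the denominator so that the exponents are congruent modulo $k$. As $q\to\zeta$, each quotient tends to the ratio of its exponents if they are divisible by $k$, and to $1$ otherwise. This gives the formula.

In the remaining case, $k=2h$, $n\equiv h$ and $2r\not\equiv0\pmod k$. The pairs in $[n]^2\setminus[h]^2$ contribute equally to all $b(s)$. On $[h]^2$, the number $i+j-1$ takes exactly the values $1,\dots,k-1$. Hence $b(-2r)>b(0)$, and so $a(-2r)>a(0)$. The numerator vanishes at $\zeta$ to higher order than the denominator.
\end{proof}

For $\gamma\in G$, write the eigenvalues of its image in $\mathrm{SO}(2r+1)$ as $1$ and $e^{\pm\sqrt{-1}\,\theta_i}$, where $0\leqslant\theta_i\leqslant\pi$ for $i\in[r]$. Put $u_i=2\cos\theta_i$. Using the Haar probability measure, define
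\[
I(\phi)=\int_G\ \prod_{i=1}^r\prod_{j=1}^n(t_j-u_i)\,d\gamma,\qquad\text{where } t_j=2\cos((2j-1)\phi).
\]

\begin{lemma}
\label{lem:integral}
Let $q=e^{2\sqrt{-1}\,\phi}$. Whenever the denominators below are nonzero,
\[
I(\phi)=q^{-r\binom n2}\,g_{n,r}(q)\prod_{i=1}^n\frac{\sin((2r+2i-1)\phi/2)}{\sin((2i-1)\phi/2)} .
\]
\end{lemma}

\begin{proof}
By continuity we may assume that $\phi/\pi$ is irrational. We first recall the classical determinant formula for averages of characteristic polynomials; see for instance~\cite{BG}. Define $P_l$ by
\[
P_l(2\cos\theta)=\frac{\sin((2l+1)\theta/2)}{\sin(\theta/2)} .
\]
These are monic polynomials of degree $l$, orthonormal for the measure $dw=\frac2\pi\sin^2(\theta/2)\,d\theta$ on $[0,\pi]$. For a list $y$ of variables, write
\[
\Delta(y)=\prod_{i<j}(y_j-y_i)=\det\big(P_{l-1}(y_j)\big)_{l,j}.
\]
By Weyl's integration formula, the angles have the distribution $\frac1{r!}\Delta(u)^2\prod_i dw(\theta_i)$. We also have
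\[
\Delta(u)\,\Delta(t)\prod_{i,j}(t_j-u_i)=\Delta(u_1,\dots,u_r,t_1,\dots,t_n).
\]
Expand the determinant on the right along its first $r$ columns, multiply by $\Delta(u)/r!$, and integrate against $\prod_i dw(\theta_i)$. By orthonormality, only the term with $P_0,\dots,P_{r-1}$ in those columns survives. Hence
\begin{equation}
\label{eq:det}
\Delta(t)\,I(\phi)=\det\big(P_{r+i-1}(t_j)\big)_{i,j=1}^n .
\end{equation}

Put $\psi_i=(2r+2i-1)\phi$. The definition of $P_l$ gives
\[
P_{r+i-1}(t_j)=\frac{\sin(\psi_i/2)}{\sin((2j-1)\phi/2)}\,P_{j-1}(2\cos\psi_i).
\]
So the right side of~\eqref{eq:det} is $\Delta(2\cos\psi_1,\dots,2\cos\psi_n)$ times the product of sine quotients in the statement. Finally, for $i<j$,
\[
\frac{2\cos\psi_j-2\cos\psi_i}{t_j-t_i}=\frac{\sin((i+j-1+2r)\phi)}{\sin((i+j-1)\phi)}
=q^{-r}\,\frac{1-q^{i+j-1+2r}}{1-q^{i+j-1}} .
\]
Multiplying over all $i<j$ completes the proof.
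\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:csp}]
By Theorem~\ref{thm:FK} we have $\pr^{2n}=\mathrm{id}$, so the fixed points of $\pr^d$ depend only on $\gcd(d,2n)$. In view of Lemma~\ref{lem:roots}, it suffices to show that if $2n=kd$, then the number $f$ of fixed points of $\pr^d$ equals $g_{n,r}(\zeta)$ for $\zeta=e^{2\pi\sqrt{-1}/k}$.

By Theorem~\ref{thm:FK}, $f$ is the absolute value of the trace of $c^d$ on $(S^{\otimes 2n})^G$. The projection onto the invariants is $\int_G\gamma^{\otimes 2n}d\gamma$, and $c^d$ permutes the tensor factors in $d$ cycles of length $k$. Writing $\chi$ for the character of $S$, we obtain
\[
f=\Big|\int_G\chi(\gamma^k)^d\,d\gamma\Big| .
\]
The weights of $S$ are $(\pm\frac12,\dots,\pm\frac12)$ and $kd$ is even, so
\[
\chi(\gamma^k)^d=\prod_{i=1}^r\big(2\cos(k\theta_i/2)\big)^d .
\]

Let $z=e^{\pi\sqrt{-1}/k}$. The $2n$ numbers $z^{\pm(2j-1)}$ with $j\in[n]$ run $d$ times through the roots of $x^k+1$. For $x=e^{\sqrt{-1}\,\theta}$, this gives
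\[
\big(2\cos(k\theta/2)\big)^d=x^{-n}(x^k+1)^d=\prod_{j=1}^n\Big(2\cos\theta-2\cos\frac{(2j-1)\pi}{k}\Big).
\]
Hence $f=|I(\pi/k)|$. The numbers $s_i=|\sin((2i-1)\pi/(2k))|$ are nonzero for all integers $i$. Lemmas~\ref{lem:integral} and~\ref{lem:roots} therefore yield
\[
f=R\cdot g_{n,r}(\zeta),\qquad R=\prod_{i=1}^n\frac{s_{r+i}}{s_i} .
\]

If $k$ divides neither $n$ nor $2r$, then $g_{n,r}(\zeta)=0=f$. In all other cases we show that $R=1$. Note that $s_{i+k}=s_i$ and $s_{k+1-i}=s_i$. If $k\mid n$ or $k\mid r$, then $R=1$ by periodicity. The only case left is $k=2h$ with $n\equiv r\equiv h\pmod k$. After cancelling full periods,
\[
R=\frac{s_{h+1}\cdots s_{2h}}{s_1\cdots s_h}=1 . \qedhere
\]
\end{proof}

\begin{example}
For $n=3$ and $r=2$, Lemma~\ref{lem:roots} shows that $\pr$, $\pr^2$ and $\pr^3$ have $0$, $2$ and $6$ fixed points. This agrees with the orbits of sizes $2,3,3,6$ among the $14$ diagrams listed after Theorem~\ref{thm:fan}.
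\end{example}

\begin{remark}
Two sieving polynomials for the same action of $C_{2n}$ are congruent modulo $q^{2n}-1$. Combined with~\cite[Theorem~4.22]{PPSS}, Theorem~\ref{thm:csp} thus also proves the congruence between $g_{n,r}$ and the energy polynomial conjectured in~\cite[Section~4.4.2]{PPSS}.
\end{remark}

\begin{thebibliography}{PPSS24}

\bibitem[AST13]{AST} D.~Armstrong, C.~Stump and H.~Thomas, \emph{A uniform bijection between nonnesting and noncrossing partitions}, Trans. Amer. Math. Soc. \textbf{365} (2013).

\bibitem[BER26]{BER} E.~Bodish, B.~Elias and D.~E.~V. Rose, \emph{Type $B$ webs}, arXiv:2607.13252.

\bibitem[BG06]{BG} D.~Bump and A.~Gamburd, \emph{On the averages of characteristic polynomials from classical groups}, Comm. Math. Phys. \textbf{265} (2006).

\bibitem[DKM02]{DKM} A.~Dress, J.~H. Koolen and V.~Moulton, \emph{On line arrangements in the hyperbolic plane}, European J. Combin. \textbf{23} (2002).

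\bibitem[FK14]{FK} B.~Fontaine and J.~Kamnitzer, \emph{Cyclic sieving, rotation, and geometric representation theory}, Selecta Math. \textbf{20} (2014); arXiv:1212.1314.

\bibitem[GLX25]{GLX} Y.~Gao, T.~Lam and Z.~Xu, \emph{Electrical networks and the grove algebra}, Canad. J. Math. (2025).

\bibitem[Gre74]{Gre} C.~Greene, \emph{An extension of Schensted's theorem}, Adv. Math. \textbf{14} (1974).

\bibitem[Hop20]{Hop} S.~Hopkins, \emph{Cyclic sieving for plane partitions and symmetry}, SIGMA \textbf{16} (2020), 130.

\bibitem[HKP26]{HKP} S.~Hopkins, J.~Kim and S.~Pfannerer, \emph{Cyclic sieving for staircase plane partitions via crystals and electrical networks}, arXiv:2607.14028.

\bibitem[Kra06]{Kra} C.~Krattenthaler, \emph{Growth diagrams, and increasing and decreasing chains in fillings of Ferrers shapes}, Adv. in Appl. Math. \textbf{37} (2006).

\bibitem[Kup96]{Kup} G.~Kuperberg, \emph{Spiders for rank $2$ Lie algebras}, Comm. Math. Phys. \textbf{180} (1996).

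\bibitem[Nak00]{Nak} T.~Nakamigawa, \emph{A generalization of diagonal flips in a convex polygon}, Theoret. Comput. Sci. \textbf{235} (2000).

\bibitem[PPSS24]{PPSS} J.~Pappe, S.~Pfannerer, A.~Schilling and M.~C. Simone, \emph{Promotion and growth diagrams for fans of Dyck paths and vacillating tableaux}, J. Algebra (2024); arXiv:2212.13588.

\bibitem[PRW20]{PRW} S.~Pfannerer, M.~Rubey and B.~Westbury, \emph{Promotion on oscillating and alternating tableaux and rotation of matchings and permutations}, Algebr. Comb. \textbf{3} (2020).

\bibitem[PP12]{PP} V.~Pilaud and M.~Pocchiola, \emph{Multitriangulations, pseudotriangulations and primitive sorting networks}, Discrete Comput. Geom. \textbf{48} (2012).

\bibitem[PS09]{PS} V.~Pilaud and F.~Santos, \emph{Multitriangulations as complexes of star polygons}, Discrete Comput. Geom. \textbf{41} (2009).

\bibitem[Pro90]{Pro} R.~A. Proctor, \emph{New symmetric plane partition identities from invariant theory work of De Concini and Procesi}, European J. Combin. \textbf{11} (1990).

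\bibitem[RSW04]{RSW} V.~Reiner, D.~Stanton and D.~White, \emph{The cyclic sieving phenomenon}, J. Combin. Theory Ser. A \textbf{108} (2004).

\bibitem[RTW32]{RTW} G.~Rumer, E.~Teller and H.~Weyl, \emph{Eine f\"ur die Valenztheorie geeignete Basis der bin\"aren Vektorinvarianten}, Nachr. Ges. Wiss. G\"ottingen, Math.-Phys. Kl. (1932).

\bibitem[Wes16]{Wes} B.~W. Westbury, \emph{Invariant tensors and the cyclic sieving phenomenon}, Electron. J. Combin. \textbf{23} (2016).

\end{thebibliography}

\end{document}
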